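\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A note on the finite generation of dual fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $T$ be a Galois module over a complete Noetherian local
ring $R$ with finite residue field. Lim proved that Iwasawa's
$\mu$-invariant conjecture forces the dual fine Selmer group of $T$
over the cyclotomic $\Zp$-extension to be finitely generated over
$R$. We give a short proof of this theorem, and of its refinement to
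an equivalence, by evaluating $1$-cocycles. The proof exhibits the
dual fine Selmer group as a subquotient of $T^n$ for an explicit $n$.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a number field $F$, and write $F^{\cyc}$ for its
cyclotomic $\Zp$-extension. A conjecture of Iwasawa \cite{Iw1, Iw2}
predicts that the unramified Iwasawa module of $F^{\cyc}$ is finitely
generated over $\Zp$. Coates and Sujatha made the same prediction for
the dual fine Selmer group of an elliptic curve, and derived it from
Iwasawa's conjecture for a finite extension of $F$ \cite[Theorem 3.4,
Corollary 3.5]{CS}. After work of Jha and Sujatha on Hida families
\cite{JS}, Lim extended this implication to every finitely generated
Galois module $T$ over a commutative complete Noetherian local ring
$R$ with finite residue field of characteristic $p$. This is the main
theorem of \cite{Lim}, where it appears as Theorem 3.1 and, sharpened
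to an equivalence, as Theorem 3.5. Here we reprove both statements in
full (see Theorems \ref{main} and \ref{equivalence}).

The earlier proofs that we know of, after that of Coates and Sujatha,
are of two kinds. Lim uses Poitou--Tate duality to pass to a second
Iwasawa cohomology group, and then a bound on cohomological dimension
to reduce to the residual representation. Sujatha and Witte \cite[\S
4]{SW} also work with $H^2$. The more elementary proof of Lim and
Murty for abelian varieties \cite[Theorem 5.5]{LM} stays with $H^1$,
and is the closest to ours. It compares the fine Selmer groups of
$A[p]$ and $A[p^\infty]$ by a diagram chase based on the Kummer
sequence. Similar comparisons for $p$-adic representations are in
\cite[\S 3]{KM} and \cite[\S 4]{Ray}. Both \cite{Lim} and \cite{LM}
then need two more steps to reach a field which trivializes the
residual representation. One compares the fine Selmer groups of two
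base fields, using a further diagram and Nakayama's lemma over a
group ring. The other is Iwasawa's theorem that the vanishing of
$\mu$ persists in finite Galois $p$-extensions \cite{Iw1}.

Our argument needs none of these steps. It rests on the observation
that, under Iwasawa's conjecture, a cocycle is determined by its
restrictions to finitely many decomposition groups and its values at
finitely many further elements. If the cocycle represents a fine
Selmer class, each of those restrictions is a coboundary, and so is
specified by one element of the coefficient module. Thus finitely
many elements of the coefficient module specify the whole cocycle,
which is the theorem. The only arithmetic input is the way primes
decompose in $F^{\cyc}/F$.

Two ingredients are borrowed, although we prove both. Lemma
\ref{cocycle} is a cocycle form of the Burnside basis theorem (cf.\
\cite[Chapter I, \S 4.2]{Se}), and bounding $H^1$ by the number of
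generators of the group is a standard device (cf.\ \cite[Lemma
3.1]{LM}). Lemma \ref{characters} is the observation behind
\cite[Lemma 3.8]{CS} and \cite[Lemma 3.3]{Lim}. What we add is to
apply the device directly to the fine Selmer group, counting each
decomposition group as a single generator.

Section \ref{fine} describes the fine Selmer group by cocycles and
contains the group-theoretic lemma. The two theorems are proved in
Section \ref{cyclotomic}.

\section{Fine Selmer group} \label{fine}

Let $S$ be a finite set of primes of $F$ which includes the
archimedean primes and those above $p$. Let $F_S$ be the maximal
extension of $F$ unramified outside $S$, and put $G_S(\mathcal L) =
\Gal(F_S/\mathcal L)$ for $F\subseteq \mathcal L\subseteq F_S$. By a
\emph{decomposition group above $S$} in $G_S(\mathcal L)$, we mean
the stabilizer of a prime of $F_S$ lying above $S$. All cocycles and
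homomorphisms are continuous, and $(-)^\vee$ is the Pontryagin dual.

Let $(R,\m)$ be a commutative complete Noetherian local ring with
finite residue field of characteristic $p$. Let $T$ be a finitely
generated $R$-module, not necessarily free, with an $R$-linear action
of $G_S(F)$ which is continuous for the $\m$-adic topology. Put
\[ W = T^\vee(1) = \Hom(T,\mu_{p^\infty}). \]
This is a discrete $G_S(F)$-module, each of its elements is killed by
a power of $\m$, and $W^\vee\cong T$ as $R$-modules. The submodule
killed by $\m$ is
\begin{equation} \label{socle}
 W[\m] = \Hom(T/\m T,\mu_p).
\end{equation}
It is a finite $\mathbb F_p$-vector space, and is nonzero when
$T\neq 0$.

Write $F_i$ for the layers of $F^{\cyc}/F$. The fine Selmer group and
its dual are
\[ R_S(W/F^{\cyc}) = \varinjlim_i \,\ker\Big(H^1(G_S(F_i),W)\lra
 \bigoplus_{w\mid S}H^1(F_{i,w},W)\Big) \]
and $Y_S(T/F^{\cyc}) = R_S(W/F^{\cyc})^\vee$. For any finite
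extension $L$ of $F$, we define $Y_S(T/L^{\cyc})$ in the same way,
using the primes of $L$ above $S$.

For a closed subgroup $D$ of $G_S(F)$, let $B^1(D,W)$ be the
$R$-module of coboundaries $\sigma\mapsto \sigma a-a$ on $D$, where
$a\in W$. However large $D$ may be, \emph{$B^1(D,W)$ is a quotient of
$W$}. Put $G = G_S(F^{\cyc})$, and let $Z$ be the $R$-module of
cocycles $G\to W$ which restrict to a coboundary on every
decomposition group above $S$. Then
\begin{equation} \label{presentation}
 R_S(W/F^{\cyc}) = Z/B^1(G,W).
\end{equation}
This only restates the definition. Indeed, a class is trivial at a
prime exactly when it is trivial on one, or equivalently each,
decomposition group above that prime. Moreover, finite primes are
finitely decomposed in $F^{\cyc}/F$ and archimedean primes split
completely. So a class which is trivial at all primes of $F^{\cyc}$
above $S$ comes from a class with the same property over some $F_i$.

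The following lemma tells us when a cocycle is determined by its
values on a subset.

\begin{lem} \label{cocycle}
Let $U$ be a closed subgroup of $G_S(F)$ which acts on $W[\m]$
through a $p$-group. Let $\Sigma$ be a subset of $U$ on which no
nonzero homomorphism $U\to\Z/p$ vanishes identically. Then every
cocycle $f:U\to W$ which vanishes on $\Sigma$ is zero.
\end{lem}

\begin{proof}
Suppose that $f\neq 0$. As $U$ is compact and $W$ is discrete, $f$
takes finitely many values, so there is a least $j\geq 1$ with $\m^j
f=0$. Replacing $f$ by a nonzero multiple $xf$ with $x\in\m^{j-1}$,
we may assume that $f$ takes values in $W[\m]$.

Let $M\neq 0$ be the $\mathbb F_p$-span of these values. It is stable
under $U$, since $\sigma f(\tau) = f(\sigma\tau)-f(\sigma)$. A
$p$-group acting on a nonzero finite $\mathbb F_p$-vector space fixes
a nonzero vector, so there is a nonzero $U$-invariant
$\lambda\in\Hom(M,\Z/p)$. Applying $\lambda$ to the cocycle relation
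shows that $\lambda\circ f:U\to\Z/p$ is a homomorphism. It vanishes
on $\Sigma$, and it is nonzero because the values of $f$ span $M$.
This is a contradiction.
\end{proof}

\section{Fine Selmer groups over a cyclotomic $\Zp$-extension}
\label{cyclotomic}

The statement at issue, due in this generality to Lim, is the
following.

\medskip\noindent\textbf{Conjecture A.} \textit{The $R$-module
$Y_S(T/F^{\cyc})$ is finitely generated.}

\medskip
For a number field $L$, let $X(L^{\cyc})$ be the Galois group of the
maximal abelian pro-$p$ extension of $L^{\cyc}$ in which all primes
are unramified and those above $p$ split completely. As in
\cite{Lim}, the \emph{Iwasawa $\mu$-invariant conjecture for
$L^{\cyc}$} is the assertion that $X(L^{\cyc})$ is finitely generated
over $\Zp$. This agrees with the usual formulation, because
$X(L^{\cyc})$ is the quotient of the unramified Iwasawa module by
finitely many procyclic decomposition groups.

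Write $F(\mu_{2p},T/\m T)$ for the finite extension of $F$ cut out by
$\mu_{2p}$ and $T/\m T$. It lies in $F_S$ and has no real primes, and
by \eqref{socle} the Galois action on $W[\m]$ becomes trivial over
it. It is therefore always a possible choice of $L$ in the main
theorem, whose last sentence is \cite[Theorem 3.1]{Lim}.

\begin{thm} \label{main}
Let $L$ be a finite extension of $F$ in $F_S$, with no real primes if
$p=2$, such that $G_S(L^{\cyc})$ acts on $W[\m]$ through a $p$-group.
If the Iwasawa $\mu$-invariant conjecture holds for $L^{\cyc}$, then
the $R$-module $Y_S(T/F^{\cyc})$ is a subquotient of $T^n$ for some
$n$, and hence is finitely generated. In particular, Conjecture A is
true if the Iwasawa $\mu$-invariant conjecture holds for the
cyclotomic $\Zp$-extension of every finite extension of $F$.
\end{thm}

The proof needs a description of the characters of $X(L^{\cyc})$.

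\begin{lem} \label{characters}
Let $L$ be a finite extension of $F$ in $F_S$, and let $N$ be a
finite abelian $p$-group. A homomorphism $\chi:G_S(L^{\cyc})\to N$
factors through $X(L^{\cyc})$ if and only if it vanishes on every
decomposition group above $S$.
\end{lem}

\begin{proof}
If $\chi$ vanishes on these groups, it cuts out an abelian
$p$-extension which is unramified outside $S$ and split above $S$. So
it factors through $X(L^{\cyc})$.

For the converse, we check that every prime splits completely in the
extension defining $X(L^{\cyc})$. For archimedean primes and primes
above $p$, this is part of the definition. Any other prime of $L$ is
unramified and finitely decomposed in $L^{\cyc}$. Each residue field
of $L^{\cyc}$ above it is thus the $\Zp$-extension of a finite field,
and so has no nontrivial $p$-extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $U=G_S(L^{\cyc})$, an open subgroup of $G=G_S(F^{\cyc})$. Choose
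\begin{itemize}
\item decomposition groups $D_1,\dots,D_s\subseteq U$, one for each
of the finitely many nonarchimedean primes of $L^{\cyc}$ above $S$;
\item elements $g_1,\dots,g_r\in U$ whose images generate
$X(L^{\cyc})$ over $\Zp$;
\item elements $h_1,\dots,h_d\in G$ with $G=h_1U\cup\dots\cup h_dU$.
\end{itemize}
Let $\Sigma = D_1\cup\dots\cup D_s\cup\{g_1,\dots,g_r\}$, and suppose
that a homomorphism $\chi:U\to\Z/p$ vanishes on $\Sigma$. Then $\chi$
vanishes on all $U$-conjugates of the $D_j$. It also vanishes on the
archimedean decomposition groups of $U$, whose orders are prime to
$p$. By Lemma \ref{characters} it factors through $X(L^{\cyc})$, and
since it kills the $g_i$, it is zero. Thus Lemma \ref{cocycle}
applies to $U$ and $\Sigma$.

Each $D_j$ lies in a decomposition group of $G$ above $S$, so we have
an $R$-linear map
\[ Z\lra \bigoplus_{j=1}^s B^1(D_j,W)\,\oplus\, W^r\oplus W^d,\qquad
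 f\longmapsto \big((f|_{D_j})_j,\ (f(g_i))_i,\ (f(h_l))_l\big). \]
This map is injective. Indeed, if $f$ is in its kernel, then $f|_U=0$
by Lemma \ref{cocycle}, and so $f(h_lu) = f(h_l)+h_lf(u)=0$ for all
$l$ and all $u\in U$.

The target is a quotient of $W^n$, where $n=s+r+d$. By
\eqref{presentation}, $R_S(W/F^{\cyc})$ is therefore a subquotient of
$W^n$. Dually, $Y_S(T/F^{\cyc})$ is a subquotient of $T^n$, and it is
finitely generated because $R$ is Noetherian. For the last assertion,
take $L=F(\mu_{2p},T/\m T)$.
\end{proof}

Over the field $L$ itself, the implication can be reversed. The next
theorem contains \cite[Theorem 3.5]{Lim}. There, the absence of real
primes for $p=2$ is a standing assumption, and the condition $T\neq
0$ is implicit.

\begin{thm} \label{equivalence}
Suppose that $T\neq 0$. Let $L$ be a finite extension of $F$, with no
real primes if $p=2$, such that the absolute Galois group of
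$L^{\cyc}$ acts on $W[\m]$ through a $p$-group. \textup{(}By
\eqref{socle}, the latter holds whenever $F(\mu_{2p},T/\m T)$ lies in
a finite Galois $p$-extension of $L$.\textup{)} Then
$Y_S(T/L^{\cyc})$ is finitely generated over $R$ if and only if the
Iwasawa $\mu$-invariant conjecture holds for $L^{\cyc}$.
\end{thm}

\begin{proof}
Taking $L$ as the base field, we may assume that $L=F$. The ``if''
part is then a case of Theorem \ref{main}.

Conversely, suppose that $Y_S(T/F^{\cyc})$ is finitely generated. As
$B^1(G,W)^\vee$ embeds in $T$, it follows from \eqref{presentation}
that $Z^\vee$ is finitely generated over $R$. Hence $Z[\m]$, which is
dual to $Z^\vee/\m Z^\vee$, is finite. Since $G$ acts on $W[\m]\neq
0$ through a $p$-group, it fixes some nonzero $a\in W[\m]$. Write
$X=X(F^{\cyc})$. For $\chi\in\Hom(X,\Z/p)$, the map $\sigma\mapsto
\chi(\sigma)a$ is a cocycle on $G$, and by Lemma \ref{characters} it
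vanishes on every decomposition group above $S$. We obtain an
injection
\[ \Hom(X,\Z/p)\hookrightarrow Z[\m]. \]
So $X/pX$ is finite, and the abelian pro-$p$ group $X$ is finitely
generated over $\Zp$.
\end{proof}

\begin{remarks}
(a) The exponent $n=s+r+d$ in Theorem \ref{main} can be chosen to
depend only on $p$, $F$, $S$ and $L$. One value of $n$ thus serves
for all $G_S(F)$-modules $T$ with a given residual representation,
over all coefficient rings. When $R$ is a domain, we get
\[ \operatorname{rank}_R Y_S(T/F^{\cyc})\leq
 n\operatorname{rank}_R T. \]

\smallskip\noindent
(b) Let $A$ be an abelian variety over $F$, and let $T$ be the
$p$-adic Tate module of its dual, so that $W=A[p^\infty]$. For odd
$p$, Theorem \ref{equivalence} then gives \cite[Theorem 3.4]{CS} and
\cite[Theorem 5.5]{LM}.
\end{remarks}

\end{document}
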